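\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\xx}{{\boldsymbol x}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tor}{Tor}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}

\begin{document}

\title{The Order of Deflation in Numerical Primary Decomposition}
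\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I\subset\bC[x_1,\dots,x_n]$ be an ideal with variety $X$. Numerical
primary decomposition rests on Leykin's theorem that each embedded component
becomes {\em visible}, that is, lifts to an irreducible component of the
deflated variety $X^{(d)}$, at some order $d$. We find how large $d$ has to be.

An irreducible subvariety of $X$ is invisible below the first order at which the
Hilbert--Samuel function separates it from all larger subvarieties, and it is
visible at every order above that one. If $I$ is $r$-regular, then an embedded
component of codimension $k$ is visible at order $\binom{r+k-2}{k-1}-1$, and this
bound is attained for all $r,k\geq2$. For generators of bounded degree, the worst
order is doubly exponential in $k$, with the same growth rate as the worst
Castelnuovo--Mumford regularity.
\end{abstract}

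\maketitle

\section{Introduction}

We fix a proper ideal $I$ of $R=\bC[\xx]=\bC[x_1,\dots,x_n]$ and write
$X=V(I)\subset\bC^n$. The {\em components} of $I$ are the varieties of the
associated primes of $R/I$. Those maximal under inclusion are {\em isolated},
and the others are {\em embedded}. Codimension is always taken in $\bC^n$.

Numerical irreducible decomposition \cite{SVW} finds only the isolated
components. To reach the others, Leykin \cite{Leykin} introduced the
{\em deflated variety} $X^{(d)}$. Its fiber over a point of $X$ consists of the
differential functionals of order at most $d$ at that point which annihilate $I$.
A subvariety of $X$ is {\em visible at order $d$} if it is the projection of an
irreducible component of $X^{(d)}$. The main theorem of that paper,
\cite[Theorem~3.8]{Leykin}, says that each component of $I$ is visible at some
order.

That theorem gives no value for the order. Nor does it describe the
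{\em pseudo-components}, the visible subvarieties that are not components of $I$.
Krone and Leykin \cite{KL} give a test that discards pseudo-components, and other
descriptions of embedded components by differential operators are developed in
\cite{CHKL,CS}. As for the order, \cite[Section~5]{Leykin} and
\cite[Section~3]{KL} indicate without proof a doubly exponential bound, based on
the regularity of Hilbert functions, and \cite{Leykin} poses the search for an
efficient termination criterion as an open problem. We know of no earlier sharp
estimate.

\medskip

Our first result applies to every irreducible subvariety $Y\subset X$. Let $v(Y)$
be the first order at which $Y$ is visible. Let $\tau(Y)$ be the first order by
which the generic Hilbert--Samuel function along $Y$ has differed from that along
each larger irreducible subvariety (see Definition~\ref{def:tau}).
Theorem~\ref{thm:order} shows that
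$$\tau(Y)\leq v(Y)\leq\tau(Y)+1 .$$
Both values occur, and Hilbert--Samuel functions cannot decide between them. It
follows that the subvarieties that are ever visible are exactly the closures of
the irreducible components of the Hilbert--Samuel strata.

The second result, Theorem~\ref{thm:regularity}, is the optimal bound in terms of
Castelnuovo--Mumford regularity. If $I$ is $r$-regular and $Y$ is an embedded
component of codimension $k$, then
$$v(Y)\leq\binom{r+k-2}{k-1}-1 ,$$
and equality is attained for all $n\geq k\geq2$ and $r\geq2$. This yields a
termination criterion. The same method yields an optimal ideal membership test
by dual spaces.

The third result, Theorem~\ref{thm:worst}, treats ideals generated in degree at
most $\Delta$. Let $\nu(k,\Delta)$ be the largest $v(Y)$ for an embedded component
of codimension $k$ of such an ideal. Let $\rho(k,\Delta)$ be the largest
regularity of such an ideal that is homogeneous in $k$ variables. Then
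$$\nu(k,\Delta)<\rho(k,\Delta)^{k-1}\qquad\text{and}\qquad
\nu(k+3,\Delta+k)>\rho(k,\Delta).$$
So a doubly exponential order of deflation is sufficient, and in the worst case
it is necessary.

\medskip

Section~2 sets up deflation. Section~3 studies limits of dual spaces and proves
the first result. Section~4 proves the bound by regularity, and Section~5 treats
termination and the worst case. Section~6 says what remains open.

\section{Deflation}

Let $\fm=(x_1,\dots,x_n)$, let $\fm_z$ be the maximal ideal of a point
$z\in\bC^n$, and let $R_e$ be the space of forms of degree $e$. Put
$I_z=\{f(\xx+z):f\in I\}$, and let $W_z^d$ be the image of $I_z$ in
$R/\fm^{d+1}$. This space is spanned by finitely many vectors that depend
polynomially on $z$.

We identify a vector $(a_\beta)_{|\beta|\leq d}$ with the functional
$\lambda(g)=\sum a_\beta(\p^\beta g)(0)$ on $R/\fm^{d+1}$. The {\em dual space}
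of order $d$ at $z$ is $D_z^{(d)}=(W_z^d)^\perp$. Thus $\lambda\in D_z^{(d)}$
exactly when the functional
$$\lambda[z]:g\longmapsto\sum_{|\beta|\leq d}a_\beta(\p^\beta g)(z)$$
annihilates $I$. In that case $\lambda[z]$ also annihilates the extension of $I$
to the local ring of $z$. Adding zero coordinates gives
$D_z^{(d-1)}\subset D_z^{(d)}$.

\begin{definition}
The {\em deflated variety} of order $d$ is
$$X^{(d)}=\{(z,\lambda):z\in X,\ \lambda\in D_z^{(d)}\}.$$
The {\em Hilbert--Samuel function} at $z\in X$ is
$$h_z(d)=\dim D_z^{(d)}=\dim_\bC R/(I+\fm_z^{d+1}).$$
\end{definition}

The set $X^{(d)}$ is the zero set of the deflation ideal of
\cite[Definition~2.3]{Leykin}. For fixed $d$, the function $z\mapsto h_z(d)$ is
upper semicontinuous. So on an irreducible closed subvariety $Z\subset X$ it takes
its minimum $h_Z(d)$ on a dense open set, over which $X^{(d)}$ is a vector bundle.

\begin{definition}
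The closure of this bundle is denoted by $Z^{(d)}$. We call $Z$ {\em visible at
order $d$} if $Z^{(d)}$ is an irreducible component of $X^{(d)}$. The least such
$d$ is $v(Z)$, with $v(Z)=\infty$ if there is none.
\end{definition}

The variety $Z^{(d)}$ is irreducible of dimension $\dim Z+h_Z(d)$ and projects
onto $Z$. By Noetherian induction, $X^{(d)}$ is a finite union of varieties of
this form. Hence $Y$ is visible at order $d$ if and only if
\begin{equation}\label{eq:visible}
Y^{(d)}\not\subset Z^{(d)}\quad\text{for every irreducible $Z$ with }
Y\subsetneq Z\subset X .
\end{equation}

The second part of the next lemma is the mechanism of Leykin's proof.

\begin{lemma}\label{lem:basic}
Let $Y=V(P)\subset X$, where $P$ is prime.
\begin{enumerate}
\item If $h_Y(d)=h_Z(d)$ for an irreducible $Z$ with $Y\subsetneq Z\subset X$,
then $Y$ is not visible at order $d$.
\item If $I:P^\infty\not\subset I+\fm_y^{d+1}$ at a point $y\in Y$ with
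$h_y(d)=h_Y(d)$, then $Y$ is visible at order $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the bundle that defines $Y^{(d)}$ is a restriction of the one that defines
$Z^{(d)}$.

In (2), take $w\in I:P^\infty$ outside $I+\fm_y^{d+1}$. The polynomial function
$(z,\lambda)\mapsto\lambda[z](w)$ is not identically zero on
$\{y\}\times D_y^{(d)}\subset Y^{(d)}$. It vanishes on the part of $X^{(d)}$ over
$X\setminus Y$, since $w$ lies in $I$ locally there. So it vanishes on each
$Z^{(d)}$ in \eqref{eq:visible}.
\end{proof}

\begin{remark}
Suppose that $R/I=\bigoplus_{i\geq0}A_i$ is graded by the degree in some of the
variables, and that $A_0$ is the polynomial ring in the others. For a point $z$ of
the coordinate space $\Spec A_0$, with maximal ideal $\fn_z\subset A_0$, we have
\begin{equation}\label{eq:graded}
h_z(d)=\sum_{i\leq d}\dim_\bC A_i/\fn_z^{\,d+1-i}A_i .
\end{equation}
\end{remark}

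\section{Visible components}

\subsection{Limits of dual spaces}

In this subsection $Z\subset X$ is irreducible of dimension $c\geq1$, and $y$ is
any point of $Z$. We translate $y$ to the origin. Say that $Z$ {\em hides $y$ at
order $d$} if $\{y\}\times D_y^{(d)}\subset Z^{(d)}$.

Zariski and Euclidean closures of constructible sets agree. So if $Z$ hides $y$ at
order $d$, then each $\lambda\in D_y^{(d)}$ is a limit of functionals
$\lambda_j\in D_{z_j}^{(d)}$ with $z_j\to y$, and the $z_j$ may be taken in any
dense Zariski open subset of $Z$. For a reduced ideal and $Z=X$, limits of dual
spaces are the points of the higher Nash blowups of \cite{Yasuda}.

\begin{lemma}\label{lem:divide}
Let $(z_j,\lambda_j)\in X^{(d)}$ converge to $(0,\lambda)$, where $\lambda$ has
order at most $d-1$. Assume that $z_j\neq0$ and $[z_j]\to\zeta$ in $\bP^{n-1}$.
Let $\ell$ be a linear form with $\ell(\zeta)\neq0$. If $w\in R$ and
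$\ell w\in I+\fm^{d+1}$, then $\lambda(w)=0$.
\end{lemma}

\begin{proof}
Write $\ell w=f+q$ with $f\in I$ and $q\in\fm^{d+1}$. For large $j$, the form
$\ell$ is invertible at $z_j$, so
$\lambda_j[z_j](w)=\lambda_j[z_j](q/\ell)$.

The function $q/\ell$ is a finite sum of homogeneous rational functions of degree
at least $d$ with poles only along $\ell=0$. Hence
$\p^\beta(q/\ell)(z_j)=O(|z_j|^{d-|\beta|})$. For $|\beta|<d$ this tends to zero.
For $|\beta|=d$ it is bounded, while the coefficient of $\p^\beta$ in $\lambda_j$
tends to zero. Therefore $\lambda(w)=\lim\lambda_j[z_j](w)=0$.
\end{proof}

\begin{lemma}\label{lem:monotone}
If $Z$ hides $y$ at order $d\geq1$, then it hides $y$ at order $d-1$.
\end{lemma}

\begin{proof}
Define $(\chi_i\lambda)(g)=\lambda(x_ig)$. The linear map $\chi_i$ sends
$D_z^{(d)}$ to $D_z^{(d-1)}$ for all $z$, so $\mathrm{id}\times\chi_i$ sends
$Z^{(d)}$ into $Z^{(d-1)}$. It suffices to find $i$ with
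$\chi_iD_y^{(d)}=D_y^{(d-1)}$.

Write $\lambda\in D_y^{(d-1)}$ as a limit of $\lambda_j\in D_{z_j}^{(d)}$ with
$z_j\neq0$. Passing to a subsequence, we have $[z_j]\to\zeta$, and
$x_i(\zeta)\neq0$ for some $i$. By Lemma~\ref{lem:divide}, $\lambda$ annihilates
the kernel of
$$x_i:R/(I+\fm^d)\longrightarrow R/(I+\fm^{d+1}).$$
So $\lambda$ is in the image of the transpose, which is $\chi_iD_y^{(d)}$. Thus the
vector space $D_y^{(d-1)}$ is the union of the $n$ subspaces $\chi_iD_y^{(d)}$, and
it equals one of them.
\end{proof}

Let $J_{z,e}=W_z^e\cap R_e$. This is the degree $e$ part of the ideal of the
tangent cone at $z$, and there is an exact sequence
\begin{equation}\label{eq:exact}
0\longrightarrow J_{z,e}\longrightarrow W_z^e\longrightarrow W_z^{e-1}
\longrightarrow0 .
\end{equation}
We write $\p_\xi$ for the derivative along a vector $\xi$. The following is a
truncated form of a classical fact on normal flatness \cite{Hironaka,Bennett}.

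\begin{lemma}\label{lem:cylinder}
Let $e\geq1$, and let $z$ be a smooth point of $Z$ with $h_z(e-1)=h_Z(e-1)$. Then
$\p_\xi J_{z,e}\subset J_{z,e-1}$ for all $\xi\in T_zZ$.
\end{lemma}

\begin{proof}
Let $g\in I_z$ be congruent to $g_e\in R_e$ modulo $\fm^{e+1}$. Take an analytic
arc $z(s)=z+s\xi+\cdots$ in $Z$. Modulo $\fm^e$, the polynomial $g(\xx+z(s)-z)$
lies in $W_{z(s)}^{e-1}$ and equals $s\,\p_\xi g_e+O(s^2)$. The spaces
$W_{z(s)}^{e-1}$ have constant dimension for small $s$, so they vary continuously.
Divide by $s$ and let $s\to0$.
\end{proof}

A jump of $h_y(t)$ over $h_Z(t)$ need not produce a component at order $t$,
because the nearby dual spaces may rotate and sweep out the larger fiber. We show
that one more order always suffices.

\begin{proposition}\label{prop:next}
Suppose that $h_y(t)>h_Z(t)$, and that $t$ is least with this property. Then $Z$
does not hide $y$ at order $t+1$.
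\end{proposition}

\begin{proof}
Suppose that it does. We have $t\geq1$. Put
$$a=h_y(t)-h_Z(t)\geq1,\qquad\delta=h_y(t+1)-h_Z(t+1).$$
The fiber over $y$ is a proper closed subset of the irreducible variety
$Z^{(t+1)}$, so
\begin{equation}\label{eq:delta}
\delta\leq c-1 .
\end{equation}
Write $J_e=J_{y,e}$ and $G_e=R_e/J_e$.

Let $Z^\circ$ be the set of smooth points $z\neq y$ of $Z$ with $h_z(e)=h_Z(e)$ for
all $e\leq t+1$. Call a sequence $z_j\to y$ in $Z^\circ$ {\em good} if the limits
$$\zeta=\lim\,[z_j],\qquad T=\lim T_{z_j}Z,\qquad W^e=\lim W_{z_j}^e,\qquad
K_e=\lim J_{z_j,e}$$
exist in the respective Grassmannians for all $e\leq t+1$. By compactness, every
sequence tending to $y$ in $Z^\circ$ has a good subsequence.

\smallskip
{\em Step 1: dimensions attached to a good sequence.}
We have $W_y^e\subset W^e$ and $K_e\subset W^e\cap R_e$. Truncation maps $W^e$ into
$W^{e-1}$, and \eqref{eq:exact} gives $\dim W^e=\dim W^{e-1}+\dim K_e$. By
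Lemma~\ref{lem:cylinder} and continuity,
\begin{equation}\label{eq:stable}
R_1K_{e-1}\subset K_e,\qquad\p_\xi K_e\subset K_{e-1}\quad(\xi\in T).
\end{equation}

Minimality of $t$ gives $W^{t-1}=W_y^{t-1}$. So $W^t\to W^{t-1}$ is onto, and its
kernel is $K_t$ by dimension. Hence $J_t\subset K_t$, and
$$\Psi:=K_t/J_t=W^t/W_y^t$$
is a subspace of $G_t$ of dimension $a$.

Let $\overline W$ be the image of $W^{t+1}$ in $W^t$. It contains $W_y^t$, so it
defines a subspace $\Phi=\overline W/W_y^t$ of $\Psi$. Put $p=\dim\Phi$ and
$E=W^{t+1}\cap R_{t+1}$. Then $E$ contains $J_{t+1}$ and $K_{t+1}$. From
$\dim E=\dim W^{t+1}-\dim\overline W$ we get
\begin{equation}\label{eq:E}
\dim E/J_{t+1}=\delta-p,\qquad\dim E/K_{t+1}=a-p .
\end{equation}
Since $R_1K_t\subset E$, the subspace $R_1\Psi$ of $G_{t+1}$ satisfies
\begin{equation}\label{eq:upper}
\dim R_1\Psi\leq\delta-p .
\end{equation}

\smallskip
{\em Step 2: multiplication by linear forms.}
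We claim the following for $\ell\in R_1$.
\begin{itemize}
\item[(i)] If $\ell(\zeta)\neq0$, then the kernel of $\ell:G_t\to G_{t+1}$ lies in
$\Phi$.
\item[(ii)] If $\ell|_T\neq0$, then $\ell:R_t/K_t\to R_{t+1}/K_{t+1}$ is injective.
\end{itemize}

For (i), let $w\in R_t$ and $\ell w\in J_{t+1}$, so that $\ell w\in I+\fm^{t+2}$. A
functional $\lambda$ of order at most $t$ that annihilates $\overline W$ also
annihilates $W^{t+1}$. It is therefore a limit of functionals in
$D_{z_j}^{(t+1)}$, and $\lambda(w)=0$ by Lemma~\ref{lem:divide}. Hence
$w\in\overline W$.

For (ii), choose $\xi\in T$ with $\ell(\xi)=1$. If $\ell w\in K_{t+1}$, then by
\eqref{eq:stable}
$$\p_\xi^{i+1}(\ell w)=\ell\,\p_\xi^{i+1}w+(i+1)\,\p_\xi^iw\in K_{t-i}
\qquad(0\leq i\leq t).$$
Descending induction, starting from $\p_\xi^{t+1}w=0$, gives
$\p_\xi^iw\in K_{t-i}$ for all $i$. In particular $w\in K_t$.

\smallskip
{\em Step 3: $\Phi=0$ for every good sequence.}
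Take a good sequence and mark its data with primes. Choose $\lambda\in D_y^{(t)}$
that does not annihilate $K_t'$. By Lemma~\ref{lem:monotone}, $Z$ hides $y$ at
order $t$. So $\lambda$ is a limit along a second good sequence, whose data we
leave unmarked. Then $\lambda$ annihilates $K_t$, so $\Psi\neq\Psi'$. Put
$$b=\dim\,(K_t+K_t')/K_t=a-\dim(\Psi\cap\Psi')\geq1 .$$

Let $L\subset R_1$ be a complement of $T^\perp$, so that $\dim L=c$. By (ii),
multiplication
$$L\times(K_t+K_t')/K_t\longrightarrow R_{t+1}/K_{t+1}$$
has no zero divisors. So the kernel of the induced map on the tensor product meets
the cone of tensors of rank at most one only at zero. That cone has dimension
$c+b-1$, so the image has dimension at least $c+b-1$ (this is Hopf's lemma).
By \eqref{eq:E},
$$\dim\,(R_1K_t'+E)/E\geq(c+b-1)-(a-p).$$

The space on the left is the image of $R_1\Psi'$ under $G_{t+1}\to R_{t+1}/E$. The
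kernel of this map on $R_1\Psi'$ contains $\ell(\Psi\cap\Psi')$ for every
$\ell\in R_1$. If $\ell(\zeta)\neq0$, the latter space has dimension at least
$a-b-p$ by (i). Adding the two estimates gives $\dim R_1\Psi'\geq c-1$. Now
\eqref{eq:upper} and \eqref{eq:delta} force $p'=0$.

\smallskip
{\em Step 4: the contradiction.}
Fix a good sequence and a nonzero $\psi\in\Psi$. By (i) and Step~3, a linear form
$\ell$ with $\ell\psi=0$ vanishes at the direction $\zeta$ of {\em every} good
sequence. Since $Z^\circ$ is dense in $Z$, these directions fill the projectivized
tangent cone of $Z$ at $y$. The tangent cone has dimension $c$, so such forms
$\ell$ make up a subspace of codimension at least $c$ in $R_1$. Hence
$\dim R_1\psi\geq c$, which contradicts \eqref{eq:upper} and \eqref{eq:delta}.
\end{proof}

\subsection{The order at which a subvariety becomes visible}

\begin{definition}\label{def:tau}
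Let $Y\subset X$ be irreducible and closed. Define $\tau(Y)$ to be the least
$d\geq0$ such that each irreducible $Z$ with $Y\subsetneq Z\subset X$ has
$h_Z(e)<h_Y(e)$ for some $e\leq d$. If there is no such $d$, put $\tau(Y)=\infty$.
\end{definition}

\begin{theorem}\label{thm:order}
An irreducible closed subvariety $Y\subset X$ is visible at no order $d<\tau(Y)$
and at every order $d>\tau(Y)$. In particular,
$$\tau(Y)\leq v(Y)\leq\tau(Y)+1 .$$
\end{theorem}

\begin{proof}
If $d<\tau(Y)$, then some $Z\supsetneq Y$ has $h_Z(d)=h_Y(d)$, and
Lemma~\ref{lem:basic}(1) applies.

Let $d>\tau(Y)$, and suppose that $Y^{(d)}\subset Z^{(d)}$ for some $Z$ as in
\eqref{eq:visible}. Choose $y\in Y$ with $h_y(e)=h_Y(e)$ for all $e\leq d$. Then
$Z$ hides $y$ at order $d$. The least $t$ with $h_y(t)>h_Z(t)$ satisfies
$t\leq\tau(Y)\leq d-1$. By Lemma~\ref{lem:monotone}, $Z$ hides $y$ at order $t+1$.
This contradicts Proposition~\ref{prop:next}.
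\end{proof}

\begin{remark}
In particular, a subvariety that is visible at one order stays visible at all
higher orders. For components of $I$ this is stated in \cite[Remark~3.9]{Leykin},
by way of a projection $X^{(d+1)}\to X^{(d)}$. Truncating a functional does not
preserve dual spaces in general, as $I=(x_2-x_1^2)$ shows, which is why
Lemma~\ref{lem:monotone} uses the maps $\chi_i$.
\end{remark}

Only finitely many functions $h_z$ occur as $z$ ranges over $X$ \cite{Bennett}. The
sets on which $z\mapsto h_z$ is constant are the {\em Hilbert--Samuel strata}.

\begin{corollary}
A subvariety is visible at some order if and only if it is the closure of an
irreducible component of a Hilbert--Samuel stratum. If the distinct functions
$h_z$ already differ on $\{0,\dots,d_0\}$, then all these subvarieties are visible
at order $d_0+1$.
\end{corollary}

\begin{proof}
The strata are level sets of finitely many semicontinuous functions, so they are
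locally closed. Moreover $h_Z=h_z$ for $z$ in a dense open subset of $Z$. Thus $Y$
is the closure of a component of a stratum exactly when no $Z\supsetneq Y$ has
$h_Z=h_Y$. In this case $\tau(Y)\leq d_0$, and otherwise $\tau(Y)=\infty$.
\end{proof}

\begin{example}
Both values in Theorem~\ref{thm:order} occur for every $\tau\geq1$. Let $n=3$, and
let $Y$ be the origin. For $I=x_1^\tau\fm$ we have $\tau(Y)=\tau$, and $v(Y)=\tau$
by Lemma~\ref{lem:basic}(2).

Now let $I=q^\tau\fm$, where $q$ is a nondegenerate quadratic form. Again $Y$ is
embedded and $\tau(Y)=\tau$. At $z\in X\setminus\{0\}$, the space $D_z^{(\tau)}$ is
defined by the single equation $\lambda((d_zq)^\tau)=0$. For any $\lambda$, this
equation is homogeneous of degree $\tau$ in $z$, so it holds on some line of the
cone $X$. Hence $X$ hides the origin at order $\tau$, and $v(Y)=\tau+1$.
\end{example}

\begin{example}\label{ex:same}
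No formula in terms of Hilbert--Samuel functions decides between the two values.
In $\bC[s_1,s_2,x,y,z]$ take
\begin{align*}
I&=(s_2x-s_1y)+(x,y)(x,y,z)+z^3(s_1,s_2,z),\\
I'&=x(s_1,s_2,x,y,z)+(y^2,\ yz^2,\ s_1yz-s_2z^2)+z^3(s_1,s_2,z).
\end{align*}
Both define the plane $x=y=z=0$, with the origin as an embedded component. Grade by
the degree in $x,y,z$, and put $B=\bC[s_1,s_2]$ and $\fn=(s_1,s_2)$. The nonzero
graded pieces of the two quotient rings are
$$B,\ \ \fn\oplus B,\ \ B,\ \ B/\fn\qquad\text{and}\qquad
B,\ \ B/\fn\oplus B^2,\ \ \fn,\ \ B/\fn .$$
By \eqref{eq:graded}, the two ideals have the same Hilbert--Samuel function away
from the origin. We have $\dim\fn/\fn^{e+1}=\dim B/\fn^e+e$. So for both ideals the
value $h_0(d)$ exceeds the generic one by $d$ if $d\leq2$, and by $d+1$ if
$d\geq3$. The functions therefore agree at every point, and the origin has
$\tau=1$.

Over the plane, the first deflation of $I$ is given by $s_2a_x=s_1a_y$, which is
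irreducible. That of $I'$ is given by $s_1a_x=s_2a_x=0$, which has a component over
the origin. So $v=2$ for $I$ and $v=1$ for $I'$.
\end{example}

\section{Regularity and the order of deflation}

A coherent sheaf $\cF$ on $\bP^m$ is {\em $r$-regular} if $H^i(\cF(r-i))=0$ for all
$i\geq1$. A $0$-regular sheaf is generated by its global sections
\cite[Lecture~14]{Mumford}. A closed subscheme is $r$-regular if its ideal sheaf
is.

\begin{definition}
Let $r\geq1$. We call $I$ {\em $r$-regular} if $\Spec(R/I)=\overline X\cap\bC^n$
for some $r$-regular closed subscheme $\overline X\subset\bP^n$.
\end{definition}

For instance, $r$ may be the Castelnuovo--Mumford regularity of the homogenization
of $I$, or of the ideal generated by the homogenizations of any generators of $I$.

\subsection{Sections supported at a point}

We bound the order of vanishing of a section supported at one point. The proof
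lowers the dimension by removing a free subsheaf and projecting. A projection
forgets the action of one variable, so we use a filtration that allows for such
actions. The use of the Cayley--Hamilton theorem on powers of linear forms follows
Vasconcelos's work on reduction numbers \cite{Vasconcelos}.

Let $\cO=\bC[[s_1,\dots,s_m]]$, with maximal ideal $\fn$. Call a polynomial
$T^p+c_1T^{p-1}+\dots+c_p\in\cO[T]$ {\em balanced} if $c_i\in\fn^i$ for all $i$.
Equivalently, its order as a power series in $s_1,\dots,s_m,T$ equals its degree.
For a finitely generated $\cO$-module $M$ and $b\geq0$, put
$$U_b(M)=\sum_{(L,\theta)}\theta^b(L).$$
Here $L$ runs over the submodules of $M$, and $\theta$ over the $\cO$-linear
endomorphisms of $L$ that satisfy a balanced polynomial. An injection
$M_1\to M_2$ sends $U_b(M_1)$ into $U_b(M_2)$.

\begin{lemma}\label{lem:U}
Let $M$ be a finitely generated $\cO$-module.
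\begin{enumerate}
\item We have $\fn^bM\subset U_b(M)$.
\item Let $M$ have rank $\sigma\leq b$, and let $F\subset M$ be free of rank
$\sigma$. Then $M\to M/F$ sends $U_b(M)$ into $U_{b-\sigma}(M/F)$.
\item Let $\cO'=\bC[[s_1,\dots,s_{m-1}]]$. Suppose that $s_m$ acts on $M$ as a root
of a balanced polynomial over $\cO'$. Then $U_b(M)\subset U_b'(M)$, where $U_b'$ is
formed over $\cO'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In characteristic zero, $\fn^b$ is generated by the $b$-th powers of linear
forms $\ell$, and $T-\ell$ is balanced.

(2) Let $(L,\theta)$ be as in the definition, and let $P$ be a balanced polynomial
with $P(\theta)=0$. Let $L_0$ be the torsion submodule of $L$. The minimal
polynomial of $\theta$ on $L\otimes\operatorname{Frac}\cO$ has degree at most
$\sigma$ and is a monic factor of $P$. Since $\cO$ is normal, this factor and its
cofactor lie in $\cO[T]$. The order of a monic polynomial is at most its degree,
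and order is additive, so both are balanced. Multiplying by a power of $T$, we
obtain a balanced $C$ of degree exactly $\sigma$ with $C(\theta)L\subset L_0$.

Division by $C$ gives
$$T^b=Q(T)C(T)+\sum_{i<\sigma}B_iT^i,$$
where $Q$ is balanced of degree $b-\sigma$ and $B_i\in\fn^{b-i}$. Thus $Q$ lies in
the ideal $(\fn,T)^{b-\sigma}$ of $\cO[T]$. This ideal is generated by the powers
$(T+\ell)^{b-\sigma}$, where $\ell$ is a linear form in $s_1,\dots,s_m$. Each
$\theta+\ell$ preserves $L_0$ and satisfies the balanced polynomial $P(T-\ell)$.
Hence
$$\theta^b(L)\subset U_{b-\sigma}(L_0)+\fn^{b-\sigma}M .$$
As $L_0$ injects into $M/F$, the claim follows from (1).

(3) Let $g\in\cO'[s_m]$ be the given polynomial, and let $\fn'$ be the maximal
ideal of $\cO'$. Take a pair $(L,\theta)$ over $\cO$, and let $B$ be the
commutative ring of endomorphisms of $L$ generated by $\cO$ and $\theta$. We work
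in $B[\xi]$, with $\xi$ a new variable.

The ring $\cO/(g)$ is finite over $\cO'$, and $s_m\xi$ is integral over the Rees
ring $\cO'[\fn'\xi]$. So the image of $\cO[\fn\xi]$ is integral over
$\cO'[\fn'\xi]$. Since $\theta\xi$ is integral over $\cO[\fn\xi]$, it is integral
over $\cO'[\fn'\xi]$. The coefficient of $\xi^p$ in an integral equation of degree
$p$ is a balanced equation for $\theta$ over $\cO'$.
\end{proof}

\begin{proposition}\label{prop:order}
Let $\cF$ be a $0$-regular coherent sheaf on $\bP^m$, and put $N=\dim H^0(\cF)$.
For every point $y$, no nonzero element of $\fm_y^N\cF_y$ is annihilated by a power
of $\fm_y$.
\end{proposition}

\begin{proof}
Let $M$ be the completed stalk of $\cF$ at $y$, a module over $\cO$. We prove by
induction on $m$ that an element $w\in U_N(M)$ annihilated by a power of $\fn$ is
zero. By Lemma~\ref{lem:U}(1), this suffices. If $m=0$, then $M$ is a vector space
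of dimension $N$ and each $\theta$ is nilpotent, so $U_N(M)=0$.

Let $m\geq1$, and let $\sigma$ be the rank of $\cF$. Choosing $\sigma$ generically
independent global sections gives an exact sequence
$$0\longrightarrow\cO_{\bP^m}^{\sigma}\longrightarrow\cF\longrightarrow\cF'
\longrightarrow0$$
in which $\cF'$ is a torsion sheaf. We have $H^{i+1}(\cO_{\bP^m}(-i))=0$ for all
$i\geq0$. So $\cF'$ is $0$-regular and $\dim H^0(\cF')=N-\sigma$. Let $M'$ be its
completed stalk at $y$. By Lemma~\ref{lem:U}(2), the image $w'$ of $w$ lies in
$U_{N-\sigma}(M')$. Since $w$ is torsion, it is enough to show that $w'=0$.

Choose a nonzero $g\in\cO$ that annihilates $M'$. Choose a point $z\neq y$ outside
the support of $\cF'$ such that the initial form of $g$ does not vanish on the
direction of the line $\overline{yz}$. Take homogeneous coordinates with
$y=[1:0:\dots:0]$ and $z=[0:\dots:0:1]$. By the Weierstrass preparation theorem,
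$g$ is a unit times a monic polynomial in $s_m$ over $\cO'$ whose degree is the
order of $g$. This polynomial is balanced, so $w'\in U_{N-\sigma}'(M')$ by
Lemma~\ref{lem:U}(3).

The projection $\pi$ from $z$ to $\bP^{m-1}$ is finite on the support of $\cF'$,
and it pulls back $\cO_{\bP^{m-1}}(1)$ to $\cO_{\bP^m}(1)$ there. So $\pi_*\cF'$ is
$0$-regular and has $N-\sigma$ independent sections. Its completed stalk at
$\pi(y)$ contains $M'$ as a direct summand. The induction hypothesis gives $w'=0$.
\end{proof}

\subsection{The optimal bound and the ideal membership problem}

For $r\geq1$, the cohomology sequence of
$0\to\mathcal I_{\overline X}\to\cO_{\bP^n}\to\cO_{\overline X}\to0$ shows that
$\overline X$ is $r$-regular if and only if
\begin{equation}\label{eq:reg}
\begin{gathered}
\cF=\cO_{\overline X}(r-1)\text{ is $0$-regular, and}\\
H^0(\cO_{\bP^n}(r-1))\longrightarrow H^0(\cF)\text{ is onto.}
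\end{gathered}
\end{equation}

\begin{lemma}\label{lem:slice}
Let $\overline X\subset\bP^n$ be $r$-regular, and let $y$ be any point. For a
general linear subspace $\Lambda$ of a given dimension through $y$, the subscheme
$\overline X\cap\Lambda$ of $\Lambda$ is $r$-regular.
\end{lemma}

\begin{proof}
It suffices to treat a hyperplane $\Lambda=\{\ell=0\}$ that contains no associated
subvariety of $\overline X$ of positive dimension. Then $\ell:\cF(-1)\to\cF$ has a
kernel with finite support. So its image $\mathcal G$ satisfies
$H^i(\mathcal G(j))=H^i(\cF(j-1))$ for $i\geq1$, and $\mathcal G$ is $1$-regular.
The sequence $0\to\mathcal G\to\cF\to\cF|_\Lambda\to0$ now shows that
$\cF|_\Lambda$ is $0$-regular and that $H^0(\cF)\to H^0(\cF|_\Lambda)$ is onto.
Apply \eqref{eq:reg}.
\end{proof}

\begin{lemma}\label{lem:ideal}
Let $A=R/I$ and $\Spec A=\overline X\cap\bC^n$. Let $y\in X$ and $0\leq m\leq n$.
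Let $K\subset A_y$ be a nonzero ideal whose dimension as a module satisfies
$$\dim K\leq n-m\leq\depth A_y/K,$$
where the zero module has infinite depth. Suppose that $\overline X\cap\Lambda$ is
$r$-regular for a general $m$-plane $\Lambda$ through $y$. Then
$K\not\subset\fm_y^NA_y$ for $N=\binom{r-1+m}{m}$.
\end{lemma}

\begin{proof}
Let $\mathfrak q$ be the ideal of $\Lambda$. It is generated by $n-m$ general
affine linear forms that vanish at $y$. They form a regular sequence on $A_y/K$, so
$\Tor_1^R(A_y/K,R/\mathfrak q)=0$. Hence $K/\mathfrak qK$ injects into
$A_y/\mathfrak qA_y$. It is nonzero by Nakayama's lemma, and it has finite length
because $\dim K\leq n-m$.

The module $A_y/\mathfrak qA_y$ is the stalk at $y$ of
$\cO_{\overline X\cap\Lambda}(r-1)$. By \eqref{eq:reg}, this sheaf is $0$-regular
and has at most $N$ independent sections. Apply Proposition~\ref{prop:order}.
\end{proof}

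\begin{theorem}\label{thm:regularity}
If $I$ is $r$-regular, then each embedded component $Y$ of codimension $k$
satisfies
$$v(Y)\leq\binom{r+k-2}{k-1}-1 .$$
It is enough to assume that $\overline X\cap\Lambda$ is $r$-regular for a general
$(k-1)$-plane $\Lambda$ through a general point of $Y$.

For all $n\geq k\geq2$ and $r\geq2$, equality holds for some $I$ and $Y$.
\end{theorem}

\begin{proof}
Let $Y=V(P)$ and $K=(I:P^\infty)/I$. The support of $K$ is $Y$, and $P$ is not
associated to $A/K$. By the Auslander--Buchsbaum formula, $(A/K)_P$ has projective
dimension at most $k-1$ over $R_P$. The same bound holds at a general point
$y\in Y$, so $\depth(A/K)_y\geq n-k+1$.

Lemmas~\ref{lem:slice} and~\ref{lem:ideal} with $m=k-1$ give
$I:P^\infty\not\subset I+\fm_y^N$ for $N=\binom{r+k-2}{k-1}$. By
Lemma~\ref{lem:basic}(2), $Y$ is visible at order $N-1$. Equality is shown in the
next example.
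\end{proof}

\begin{example}\label{ex:sharp}
Let $m=k-1\geq1$, $r\geq2$ and $N=\binom{r-1+m}{m}$. Define
$$\phi:\bC[x_1,\dots,x_m]\longrightarrow\bC[u]/(u^N),\qquad
x_i\longmapsto\exp(r^{i-1}u)-1 .$$
The $N$ products $\prod(1+x_i)^{\alpha_i}$ with $|\alpha|\leq r-1$ map to
exponentials with distinct exponents $\sum\alpha_ir^{i-1}$. By the Vandermonde
determinant, $\phi$ is bijective on polynomials of degree at most $r-1$. Let $w$ be
the one with $\phi(w)=u^{N-1}$. Since $\phi(x_1w)=0$, the degree of $w$ is exactly
$r-1$. Put $I=(\ker\phi)R+(x_kw)$. Then
$$R/I\cong\bC[u,x_k,\dots,x_n]/(u^N,\ x_ku^{N-1}).$$
So $Y=V(x_1,\dots,x_k)$ is an embedded component of codimension $k$. For
$d\leq N-2$, the function $h_z(d)$ is constant on the irreducible variety $X$.
Hence $v(Y)\geq N-1$.

It remains to check that $I$ is $r$-regular. Fix a monomial order that refines the
degree, and let $\mu$ be the leading monomial of $w$. The initial ideal of $I$
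contains $(x_1,\dots,x_m)^r+(x_k\mu)$. The monomials outside this ideal are
linearly independent in $R/I$, by the description above. So the two ideals are
equal. This monomial ideal is stable and generated in degree $r$, so it has
regularity $r$ \cite{EK}. Regularity does not decrease on passing to an initial
ideal, so the homogenization of $I$ has regularity at most $r$.
\end{example}

The membership test of \cite[Theorem~4.6]{Leykin} checks a polynomial $g$ against
functionals of order at most $\deg g$. As noted in \cite[Section~2.4]{KL}, this
needs a homogeneity assumption. The following test needs none, and its order does
not depend on $g$.

\begin{corollary}
Let $I$ be $r$-regular and $g\in R$. Then $g\in I$ if and only if, for each
component $Y$, the dual space of order
$$\binom{r+k-1}{k}-1,\qquad k=\operatorname{codim}Y,$$
at a general point of $Y$ annihilates $g$. This order is optimal for all
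$n\geq k\geq1$ and $r\geq2$.
\end{corollary}

\begin{proof}
Necessity is clear. Let $g\notin I$, and let $P$ be a minimal prime of $I:g$. Then
$Y=V(P)$ is a component of $I$. The module $(A/Ag)_P$ has projective dimension at
most $k$. So at a general point $y\in Y$ we have $\depth(A/Ag)_y\geq n-k$ and
$\dim(Ag)_y=n-k$. Apply Lemmas~\ref{lem:slice} and~\ref{lem:ideal} with $m=k$ and
$K=(Ag)_y$.

For optimality, take $\phi$ and $w$ from Example~\ref{ex:sharp} with $m=k$. The
ideal $(\ker\phi)R$ is primary, and it is $r$-regular since its initial ideal is
$(x_1,\dots,x_k)^r$. It does not contain $w$, yet all its dual spaces of order less
than $N-1$ annihilate $w$.
\end{proof}

\section{Termination of numerical primary decomposition}

Theorems~\ref{thm:order} and~\ref{thm:regularity} supply the termination criterion
required by \cite[Algorithm~5.3]{Leykin}. Indeed, one deflation of a known order is
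enough.

\begin{algorithm}
$\mathcal C=\operatorname{CandidateComponents}(I)$

\noindent{\bf Require:} generators of a nonzero proper ideal $I\subset R$.

\noindent{\bf Ensure:} $\mathcal C$, a finite set of irreducible subvarieties that
contains all components of $I$.
\smallskip\hrule\smallskip
\noindent Let $r$ be the regularity of the ideal of the homogenized generators;

\noindent $d=\binom{r+n-2}{n-1}-1$;

\noindent Return the projections of the irreducible components of $X^{(d)}$.
\smallskip\hrule\smallskip
\end{algorithm}

The pseudo-components in $\mathcal C$ can then be removed by the test of \cite{KL}.
By Example~\ref{ex:sharp}, no smaller function of $r$ and $n$ can replace $d$. In
particular, the regularity index of the Hilbert function of the homogenization of
$I$ is not a sufficient order in general (compare \cite[Section~3]{KL}).

We now turn to bounds by the degrees of the generators. The next construction turns
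the degree of a socle element into the position of an embedded point on a line. It
is suggested by hypergeometric systems, where Euler operators turn the degrees of
local cohomology into special values of parameters \cite{MMW}.

Let $J=(f_1,f_2,\dots)$ be a proper ideal of $S=\bC[x_1,\dots,x_m]$, generated by
forms of degree at most $\Delta$. Let $\mu_1,\dots,\mu_m$ be distinct monomials of
degree $q\geq1$ in new variables $b_1,\dots,b_p$, and put
$\epsilon=\sum_ix_i\mu_i$. In $S[t,b_1,\dots,b_p]$ define
$$r_i(f)=t\,f\mu_i+\frac{\p f}{\p x_i}\,\epsilon,\qquad
I=(b_1,\dots,b_p)^{q+1}+\big(f_l\,\epsilon,\ r_i(f_l):\text{all }i,l\big).$$
This ideal has $m+p+1$ variables and is generated in degree at most $\Delta+q+1$.

\begin{proposition}\label{prop:euler}
Suppose that $S/J$ has a nonzero socle element of degree $j$. Let $y$ be the point
where $t=-m-j$ and all other coordinates vanish. Then $\{y\}$ is an embedded
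component of $I$, and $v(\{y\})\geq j+q+1$.
\end{proposition}

\begin{proof}
Let $B$ be the localization of $\bC[t]$ at $(t+m+j)$. Then $t$ is a unit of $B$.
Grade $A=S[t,b]/I$ by the total degree in the variables $x$ and $b$, so that
$A_0=\bC[t]$ and the $t$-axis $Z$ lies in $X$.

The $B[\xx]$-module $A\otimes_{\bC[t]}B$ is the direct sum of a free module and
$Q=F/\mathcal N$. Here $F=\bigoplus_iB[\xx]\mu_i$, and $\mathcal N$ is generated by
the elements $f_l\epsilon$ and $r_i(f_l)$. Since
$r_i(gf)=g\,r_i(f)+(\p g/\p x_i)f\epsilon$, we have
$$\mathcal N=\Big\{g_0\epsilon+\sum_{i=1}^mr_i(g_i)\ :\
g_0,\dots,g_m\in JB[\xx]\Big\}.$$
Let $Q'\subset Q$ be generated by $\epsilon$. Then $Q/Q'=F/(JF+B[\xx]\epsilon)$ is
obtained from a graded $S$-module by extending scalars. So its graded pieces are
free over $B$.

We compute $Q'$. Let $g\in B[\xx]$ be a form of degree $e$, and suppose that
$g\epsilon=g_0\epsilon+\sum r_i(g_i)$, with homogeneous $g_i$ as above. Define $h$
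by
$$th=g-g_0-\sum_i\frac{\p g_i}{\p x_i}.$$
Comparing the coefficients of $\mu_i$ gives $x_ih=g_i$. Thus $h$ represents an
element of $\Sigma_e\otimes B$, where $\Sigma$ is the socle of $S/J$. Euler's
identity then gives $g=g_0+(t+m+e)h$. Conversely, for any such $h$ we have
$\sum r_i(x_ih)=(t+m+e)h\epsilon$. Therefore
$$Q'_{e+q+1}\cong\frac{(S/J)_e\otimes B}{(t+m+e)(\Sigma_e\otimes B)} .$$

For $e\neq j$, the element $t+m+e$ is a unit of $B$, and this module is free. Hence
$A_i\otimes B$ is free for all $i\leq j+q$. By \eqref{eq:graded},
$h_y(d)=h_Z(d)$ for $d\leq j+q$, so $v(\{y\})\geq j+q+1$ by
Lemma~\ref{lem:basic}(1).

For $e=j$, let $h$ represent a nonzero element of $\Sigma_j$. Then $h\epsilon$ is
nonzero in $Q$. It is annihilated by all $x_i$, all $b_l$ and $t+m+j$. So $\fm_y$
is associated to $I$, and $\{y\}$ is embedded because $y\in Z$.
\end{proof}

Recall the functions $\nu$ and $\rho$ from the introduction. In $\nu(k,\Delta)$ the
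number of variables is unrestricted, and in $\rho(k,\Delta)$ we take nonzero proper
ideals.

\begin{theorem}\label{thm:worst}
For all $k\geq2$ and $\Delta\geq1$,
$$\nu(k,\Delta)<\rho(k,\Delta)^{k-1}\leq(2\Delta)^{(k-1)2^{k-2}}
\quad\text{and}\quad\nu(k+3,\Delta+k)>\rho(k,\Delta).$$
Moreover, for each $s\geq1$ there is an ideal in $44s-1$ variables, generated in
degree at most $4$, with an embedded point that is invisible at all orders less
than $2^{2^{s-1}}$.
\end{theorem}

\begin{proof}
Let $\overline X$ be defined by the homogenized generators of $I$. Its intersection
with a $(k-1)$-plane is defined by forms of degree at most $\Delta$ in $k$
variables, so it is $r$-regular for $r=\rho(k,\Delta)$.
Theorem~\ref{thm:regularity} gives
$\nu(k,\Delta)<\binom{r+k-2}{k-1}\leq r^{k-1}$. The bound
$\rho(k,\Delta)\leq(2\Delta)^{2^{k-2}}$ is due to Galligo and Giusti in
characteristic zero; see \cite{CavSb}.

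For the lower bounds we use the following fact
\cite[Proposition~20.20]{Eisenbud}. If $M$ is a finitely generated graded module
and $\ell$ is a linear form with $0:_M\ell$ of finite length, then
$$\reg M=\max\{\reg(0:_M\ell),\ \reg M/\ell M\}.$$
Start with $M=S/J$ and a general $\ell$. If the first term attains the maximum, or
if $M$ has finite length, then $M$ has a socle element of degree
$\reg M=\reg J-1$. Otherwise replace $J$ by $J+(\ell)$. This keeps the regularity
and the bound on the degrees, and lowers the dimension. So there is an ideal in $m$
variables, generated in degree at most $\Delta$, whose quotient has a socle element
of degree $j=\rho(m,\Delta)-1$.

Apply Proposition~\ref{prop:euler} with $m=k$, $p=2$ and $q=k-1$. It gives
$\nu(k+3,\Delta+k)\geq\rho(k,\Delta)+k-1$.

Finally, refining \cite{MM}, Koh \cite{Koh} constructed homogeneous ideals in
$m=22s-1$ variables, generated in degree at most $2$, with a minimal first syzygy
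of degree at least $2^{2^{s-1}}$. Thus $\rho(m,2)\geq2^{2^{s-1}}-1$. Apply
Proposition~\ref{prop:euler} with $p=m$ and $q=1$.
\end{proof}

\section{Discussion and conclusion}

Two of the estimates above cannot be improved in their own terms. By
Example~\ref{ex:same}, Theorem~\ref{thm:order} is as precise as a statement about
Hilbert--Samuel functions can be. By Example~\ref{ex:sharp},
Theorem~\ref{thm:regularity} gives the exact maximum for each regularity and
codimension.

We have not determined $\nu(k,\Delta)$ exactly. Let $\gamma_k$ and $\gamma_k'$ be
the upper limits, as $\Delta\to\infty$, of $\log\rho(k,\Delta)/\log\Delta$ and
$\log\nu(k,\Delta)/\log\Delta$. Theorem~\ref{thm:worst} gives
$$\gamma_{k-3}\leq\gamma_k'\leq(k-1)\gamma_k\qquad(k\geq5),$$
so $\gamma_k^{1/k}$ and $(\gamma_k')^{1/k}$ have the same upper limit. Finding the
growth rate of the worst order of deflation is thus the same problem as finding
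that of the worst regularity, which is discussed in \cite{BM} and which we do not
solve.

On the practical side, no a priori order that is singly exponential in the number
of variables works for all ideals. For ideals of small regularity, however, the
order is polynomial in the regularity for each fixed codimension, and it does not
depend on the dimension of the ambient space.

\end{document}
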